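\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\re}{\operatorname{Re}}

\title{Stability of the Calabi flow near an extremal metric\\ by the inverse function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Zheng that the Calabi flow is stable near an extremal K\"ahler metric. The solution of the modified flow is written as an unknown stationary point plus an exponentially decaying remainder, and both are found by one application of the inverse function theorem. Long time existence, stability and exponential convergence come out together, and the initial potential needs no symmetry.
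\end{abstract}

\section{Introduction}

Let $(M,J,\omega)$ be a compact K\"ahler manifold of complex dimension $n$. The K\"ahler metrics cohomologous to $\omega$ are the positive forms
\[
\omega_\varphi=\omega+\ddb\varphi
\]
with $\varphi$ real. We write $S(\varphi)=g_\varphi^{i\bar j}R_{i\bar j}(\omega_\varphi)$ for the scalar curvature and $\underline S$ for its average. Calabi \cite{Ca1,Ca2} called the critical points of $\int_M S(\varphi)^2\omega_\varphi^n$ extremal metrics, and proposed the flow
\begin{equation}\label{CF}
\frac{\partial\varphi}{\partial t}=S(\varphi)-\underline S .
\end{equation}
On Riemann surfaces this flow always exists for all time and converges, by work of Chru\'sciel \cite{Chr}. In higher dimensions, the recent preprint \cite{OAI} constructs a finite time singularity on $\mathbb{CP}^{10}$, in the Fubini--Study class.

Chen--He \cite{CH} proved short time existence from $C^{3,\alpha}$ potentials, and stability near a metric of constant scalar curvature. He \cite{He} lowered the regularity to $C^{2,\alpha}$. We quote his local theorem only to say which solution is meant by ``the Calabi flow'' when the initial potential is rough. Throughout, $|\cdot|_a$ is the norm of $C^a(M)$ with respect to $\omega$, where $C^{k+\gamma}=C^{k,\gamma}$, and $c^a$ is the closure of $C^\infty$ in $C^a$.

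\begin{thm}[He \cite{He}]\label{local}
Let $0<\gamma<1$. If $\varphi_0$ is small in $c^{2+\gamma}$, then for small $T>0$ equation \eqref{CF} has exactly one solution with initial value $\varphi_0$ that lies in $C^1((0,T],c^{\gamma})\cap C((0,T],c^{4+\gamma})$ and satisfies $t^{1/2}(|\partial_t\varphi|_\gamma+|\varphi|_{4+\gamma})\to0$ as $t\to0$.
\end{thm}

Stability near an extremal metric is due to Huang--Zheng \cite{HZ}. The first part of their result is the following. (They also assume a lower bound for $\omega_{\varphi_0}$, which is not needed.)

\begin{thm}\label{long}
Let $\omega$ be extremal, $0<\alpha<1$ and $\mathcal K>0$. There is $\epsilon=\epsilon(\omega,\alpha,\mathcal K)>0$ such that, whenever
\begin{equation}\label{close}
|\varphi_0|_{2+\alpha}<\mathcal K,\qquad \int_M\varphi_0^2\,\omega^n<\epsilon,
\end{equation}
the Calabi flow starting at $\varphi_0$ exists for all time and is smooth for $t>0$.
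\end{thm}

The second part concerns the modified flow. For a real function $u$ put $V_u=\re(g^{i\bar j}u_{\bar j}\partial_i)$. Then
\begin{equation}\label{V}
\mathcal L_{V_u}\omega=\ddb u,\qquad V_u(w)=V_w(u).
\end{equation}
From now on $\omega$ is extremal. This means that $X=V_{\theta_X}$ is real holomorphic, where $\theta_X=S(0)-\underline S$. Let $\sigma_t$ be the flow of $X$, and substitute
\begin{equation}\label{subst}
\varphi(t)=\sigma_t^*\psi(t)+\int_0^t\sigma_s^*\theta_X\,ds .
\end{equation}
Then $\omega_\varphi=\sigma_t^*\omega_\psi$ and $\partial_t\varphi=\sigma_t^*(\partial_t\psi+X\psi+\theta_X)$. So $\varphi$ solves \eqref{CF} exactly when $\psi$ solves the modified Calabi flow
\begin{equation}\label{MCF}
\frac{\partial\psi}{\partial t}=F(\psi):=S(\psi)-\underline S-\theta_X-X\psi ,
\end{equation}
and the two have the same initial value. Let $\lambda_1$ be the least positive eigenvalue of $L=-F'(0)$, which is the real part of the Lichnerowicz operator.

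\begin{thm}\label{exp}
Let $0<\beta<\alpha$ and $0<\mu<\lambda_1$, and let $\epsilon$ be small enough, depending also on $\beta$ and $\mu$. For every $\varphi_0$ satisfying \eqref{close}, the modified Calabi flow starting at $\varphi_0$ obeys
\begin{equation}\label{stay}
|\psi(t)|_{2+\beta}\le C|\varphi_0|_{2+\beta}\qquad(t\ge0).
\end{equation}
Moreover, there is a smooth potential $\psi_\infty$ such that $\omega_{\psi_\infty}$ is the pull-back of $\omega$ by an automorphism, hence extremal, and for every $k$
\begin{equation}\label{decay}
|\psi_\infty|_k+e^{\mu t}|\psi(t)-\psi_\infty|_k\le C_k|\varphi_0|_{2+\beta}\qquad(t\ge1).
\end{equation}
The constants $C$ and $C_k$ depend only on $\omega,\beta,\mu$ and $k$.
\end{thm}

The right-hand sides tend to zero with $\epsilon$, because for every $\eta>0$
\begin{equation}\label{ehr}
|\varphi_0|_{2+\beta}\le\eta\,|\varphi_0|_{2+\alpha}+C_\eta\|\varphi_0\|_{L^2}.
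\end{equation}

In \cite{HZ} convergence is proved when $\varphi_0$ is invariant under a maximal compact subgroup of the reduced automorphism group. The argument there rests on the metric structure of the space of K\"ahler potentials \cite{Chen}, on the fact that the flow decreases distances \cite{CC}, and on an eigenvalue estimate along the flow that uses the modified Futaki invariant. Li--Wang--Zheng \cite{LWZ} also use the distance to study convergence near extremal metrics. Li--Zhang--Zheng \cite{LZZ} use the method of \cite{HZ} to obtain exponential convergence for $JX$-invariant data under an $L^p$ bound on the scalar curvature. As far as we know, the exponential rate was previously available only under such a symmetry assumption when $X\neq0$.

Our proof uses none of these tools. Each element $h$ of $\ker L$ integrates to an explicit stationary point $\chi(h)$ of \eqref{MCF}. We look for the whole solution in the form $\psi=\chi(h)+v$, with $v$ decaying exponentially, and solve for the pair $(h,v)$. The only facts taken on trust are the variation formula for the scalar curvature, standard linear parabolic estimates, and the uniqueness in Theorem~\ref{local}.

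The underlying ideas have earlier sources. That a normally stable manifold of equilibria attracts nearby solutions is a general principle, proved for quasilinear equations by Pr\"uss--Simonett--Zacher \cite{PSZ}; see also LeCrone--Simonett \cite{LS}. Closest to our argument is Pr\"uss--Simonett--Wilke \cite{PSW}. They use the implicit function theorem in exponentially weighted spaces to construct the solutions with a prescribed limit, and appeal to \cite{PSZ} to see that these fill a neighbourhood. We prescribe the initial value and treat the limit as an unknown, so that this second step disappears. The weights at $t=0$ are those of \cite{He}, and the estimate in Lemma~\ref{linear} is a version of the maximal regularity argument of Da Prato--Grisvard \cite{DG}. Lemma~\ref{stationary} is an explicit form of part of Calabi's description of the automorphism group \cite{Ca2}.

\section{Long time existence}

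Fix $0<\beta<\alpha$ and $0<\mu<\nu<\lambda_1$. Covariant derivatives are those of $\omega$, and $\Delta=g^{i\bar j}\nabla_i\nabla_{\bar j}$. Differentiating $\log(\omega_\psi^n/\omega^n)$ twice gives
\begin{equation}\label{S}
S(\psi)=g_\psi^{i\bar j}\Bigl(R_{i\bar j}-g_\psi^{k\bar l}\nabla_{\bar j}\nabla_i\psi_{k\bar l}
+g_\psi^{k\bar q}g_\psi^{p\bar l}\,\nabla_i\psi_{k\bar l}\,\nabla_{\bar j}\psi_{p\bar q}\Bigr).
\end{equation}
Hence $Lu=\Delta^2u+R^{i\bar j}u_{i\bar j}+Xu$. By the usual formula for the Lichnerowicz operator \cite[Section 4.1]{Sz}, for real $u$ and $w$,
\[
\int_M w\,Lu\;\omega^n=\re\int_M\langle\bar\nabla\bar\nabla u,\bar\nabla\bar\nabla w\rangle\,\omega^n .
\]
Thus $L$ is elliptic, self-adjoint and nonnegative. Its kernel $N$ is the finite dimensional space of real functions $h$ for which $V_h$ is real holomorphic.

\begin{lem}\label{stationary}
For $h\in N$, let $\tau_s$ be the flow of $V_h$ and put $\chi(h)=\int_0^1\tau_s^*h\,ds$. Then
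\[
\omega_{\chi(h)}=\tau_1^*\omega,\qquad F(\chi(h))=0 .
\]
The map $\chi:N\to C^k(M)$ is smooth for every $k$, with $\chi(0)=0$ and $\chi'(0)h=h$.
\end{lem}

\begin{proof}
The first identity follows by integrating $\frac{d}{ds}\tau_s^*\omega=\ddb\,\tau_s^*h$. The field $JV_h$ is holomorphic and Hamiltonian, so it preserves the metric and therefore $X$. As $X$ is holomorphic, $J[X,V_h]=[X,JV_h]=0$. So $\tau_s$ preserves $X$, and by \eqref{V}
\[
S(\chi(h))-S(0)=\int_0^1\tau_s^*(V_h\theta_X)\,ds=\int_0^1\tau_s^*(Xh)\,ds=X\chi(h).
\]
This says $F(\chi(h))=0$. The last assertion holds because $\tau_s$ depends smoothly on $h$ and is the identity for $h=0$.
\end{proof}

We need the standard smoothing estimate for the linear flow. For non-integer $a>0$, for $b\ge a$, and for $u\in C^a$ that is $L^2$-orthogonal to $N$,
\begin{equation}\label{heat}
|e^{-tL}u|_b\le C\,t^{-(b-a)/4}e^{-\nu t}\,|u|_a\qquad(t>0).
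\end{equation}
Indeed, $-L$ generates an analytic semigroup on $c^a$ (see \cite{SS} or \cite[Theorem A]{BGIM}), and on $N^\perp$ the spectrum of $L$ lies in $[\lambda_1,\infty)$. So $|L^ke^{-tL}u|_a\le Ct^{-k}e^{-\nu t}|u|_a$ for $u\in c^a\cap N^\perp$ \cite[Chapter 2]{Lu}. The elliptic Schauder estimate gives \eqref{heat} for $b=a+4k$, interpolation gives the other $b$, and mollifying $u$ extends it from $c^a$ to $C^a$.

Put $m(t)=\min(t,1)$. For $j=0,1,2$, let $D_j$ be the Banach space of continuous functions, or tensor fields, $f$ on $M\times(0,\infty)$ with
\[
\|f\|_{D_j}=\sup_{t>0}\,e^{\mu t}\,m(t)^{j/4}\,|f(t)|_\beta<\infty .
\]
Let $E$ be the Banach space of functions $v$ with
\[
v,\ \nabla v,\ \nabla^2v\in D_0,\qquad \nabla^3v\in D_1,\qquad \nabla^4v,\ \partial_tv\in D_2,
\]
normed by the sum of these norms. The bound on $\nabla^3v$ follows from the others, since $|v|_{3+\beta}^2\le C|v|_{2+\beta}|v|_{4+\beta}$. As $\partial_tv$ is integrable near $t=0$, each $v\in E$ has an initial value, and $|v(0)|_{2+\beta}\le C\|v\|_E$.

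\begin{lem}\label{linear}
The map $(h,v)\mapsto(\partial_tv+Lv,\ h+v(0))$ is an isomorphism from $N\times E$ onto $D_2\times C^{2+\beta}$.
\end{lem}

\begin{proof}
The map is bounded. Suppose it sends $(h,v)$ to zero. The $N$-component of $v(t)$ is constant and decays, so it vanishes. Hence $h=0$ and $v(0)=0$. Since $\|v(t)\|_{L^2}$ is nonincreasing, $v=0$.

It remains to find a preimage of a given pair $(f,u)$. We treat its components in $N$ and in $N^\perp$ separately. If $f(t)$ and $u$ lie in $N$, take
\[
v(t)=-\int_t^\infty f(s)\,ds,\qquad h=u+\int_0^\infty f(s)\,ds .
\]
If they are orthogonal to $N$, take $h=0$ and $v=e^{-tL}u+w$, where
\[
w(t)=\int_0^tU_s\,ds,\qquad U_s=e^{-sL}f(t-s).
\]
By \eqref{heat} with $a=2+\beta$, the term $e^{-tL}u$ lies in $E$. To estimate $w$, assume $\|f\|_{D_2}\le1$, fix $t$, and put $c=\nu-\mu$. By \eqref{heat} with $a=\beta$,
\begin{equation}\label{U}
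|U_s|_b\le Ce^{-\mu t}\,s^{-(b-\beta)/4}e^{-cs}\bigl(1+(t-s)^{-1/2}\bigr).
\end{equation}
Taking $b=2+\beta$ and using $\int_0^ts^{-1/2}(t-s)^{-1/2}ds=\pi$, we get $|w(t)|_{2+\beta}\le Ce^{-\mu t}$.

We claim that $|w(t)|_{4+\beta}\le CA$, where $A=e^{-\mu t}m(t)^{-1/2}$. The integral over $t/2<s<t$ satisfies this bound, by \eqref{U} with $b=4+\beta$. For $s<t/2$, \eqref{U} gives $|U_s|_b\le CA\,s^{-(b-\beta)/4}e^{-cs}$. With $b=4$ this is integrable, which bounds the $C^4$ norm. For nearby points $x,y$ at distance $r$, use $b=4$ when $s<r^4$ and $b=5$ when $s>r^4$:
\begin{align*}
\int_0^{t/2}|\nabla^4U_s(x)-\nabla^4U_s(y)|\,ds
&\le CA\Bigl(\int_0^{r^4}s^{\frac{\beta-4}4}ds+r\int_{r^4}^\infty s^{\frac{\beta-5}4}ds\Bigr)\\
&\le CA\,r^\beta .
\end{align*}
This proves the claim.

Finally, $w$ is continuous in $t$ with values in $L^2$, and so, by the claim, with values in $C^4$ for $t>0$. By Duhamel's formula $w(0)=0$ and $\partial_tw=f-Lw\in D_2$. Thus $w\in E$.
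\end{proof}

\begin{lem}\label{smooth}
The formula
\[
\Phi(h,v)=\bigl(\partial_tv-F(\chi(h)+v),\ \chi(h)+v(0)\bigr)
\]
defines a smooth map from a neighbourhood of $0$ in $N\times E$ to $D_2\times C^{2+\beta}$. It sends $0$ to $0$, and its derivative there is the map of Lemma~\ref{linear}.
\end{lem}

\begin{proof}
Let $\widehat D_j=C^\beta\oplus D_j$ be the space of sums of a time independent term and a term in $D_j$. Multiplication is bounded from $\widehat D_i\times\widehat D_j$ to $\widehat D_{i+j}$ for $i+j\le2$, and $\widehat D_0\subset\widehat D_2$. For $\psi=\chi(h)+v$, the tensors
\[
\nabla\psi,\ \nabla^2\psi\in\widehat D_0,\qquad\nabla^3\psi\in\widehat D_1,\qquad\nabla^4\psi\in\widehat D_2
\]
depend smoothly on $(h,v)$. So does $g_\psi^{-1}\in\widehat D_0$ for small $(h,v)$, by the Neumann series. Now \eqref{S} shows that $F(\psi)\in\widehat D_2$ depends smoothly on $(h,v)$. Its time independent term is its limit as $t\to\infty$, namely $F(\chi(h))=0$. So $F(\psi)\in D_2$. Its derivative at the origin is $-L(h+v)=-Lv$.
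\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
By Lemmas~\ref{linear} and~\ref{smooth} and the inverse function theorem, there is $\delta>0$ such that, whenever $|\varphi_0|_{2+\beta}<\delta$, the equation $\Phi(h,v)=(0,\varphi_0)$ has a solution with
\begin{equation}\label{main}
\|h\|_N+\|v\|_E\le C|\varphi_0|_{2+\beta}.
\end{equation}
By \eqref{ehr}, this applies under \eqref{close} when $\epsilon$ is small. Then $\psi=\chi(h)+v$ solves \eqref{MCF} for all $t>0$, with $\psi(0)=\varphi_0$. After decreasing $\delta$ we have $\frac12\omega\le\omega_\psi\le2\omega$. Formula \eqref{subst} turns $\psi$ into a solution $\varphi$ of \eqref{CF} for all time.

Smoothness follows from the usual bootstrap. For $t\ge t_0>0$, \eqref{main} bounds $|\psi|_{4+\beta}$ and $|\partial_t\psi|_\beta$. By interpolation and the equation, $\psi$ is then bounded in the parabolic H\"older space $C^{4+\beta,1+\beta/4}$. By \eqref{S}, equation \eqref{MCF} is uniformly parabolic and quasilinear, with coefficients involving at most three derivatives of $\psi$. Each application of the interior Schauder estimates \cite{So} therefore gains one derivative. So $\psi$ is smooth for $t>0$, and all its derivatives are bounded on $M\times[t_0,\infty)$ for each $t_0>0$, uniformly in $\varphi_0$.

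It remains to see that $\varphi$ is the solution of Theorem~\ref{local}. Take $\gamma<\beta$. Since $|\varphi|_{2+\beta}+t^{1/2}|\varphi|_{4+\beta}$ is bounded for $t\le1$, interpolation gives $t^{1/2}|\varphi|_{4+\gamma}\to0$ as $t\to0$. By \eqref{S}, $|\partial_t\varphi|_\gamma\le C(1+|\varphi|_{4+\gamma})$. So $\varphi$ lies in the class where uniqueness holds.
\end{proof}

\begin{cor}\label{conv}
Put $\psi_\infty=\chi(h)$. Then $\omega_{\psi_\infty}=\tau_1^*\omega$, and for all $k$ and all $t\ge0$
\[
|\psi_\infty|_k\le C_k|\varphi_0|_{2+\beta},\qquad
|\psi(t)-\psi_\infty|_{2+\beta}\le Ce^{-\mu t}|\varphi_0|_{2+\beta}.
\]
In particular \eqref{stay} holds.
\end{cor}

\begin{proof}
This is \eqref{main} together with Lemma~\ref{stationary}.
\end{proof}

\section{Exponential decay}

Corollary~\ref{conv} already gives the exponential rate in $C^{2+\beta}$, so only the higher norms are left.

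\begin{proof}[Proof of Theorem~\ref{exp}]
Since $F(\psi_\infty)=0$, the difference $v=\psi-\psi_\infty$ satisfies the linear equation
\[
\frac{\partial v}{\partial t}=\Bigl(\int_0^1F'(\psi_\infty+sv)\,ds\Bigr)v .
\]
It is uniformly parabolic. By the bounds in the proof of Theorem~\ref{long}, all derivatives of its coefficients are bounded on $M\times[\frac12,\infty)$, uniformly in $\varphi_0$. The interior Schauder estimates and Corollary~\ref{conv} give, for $t\ge1$,
\[
|v(t)|_k\le C_k\sup_{t-\frac12\le s\le t}|v(s)|_0\le C_k'\,e^{-\mu t}|\varphi_0|_{2+\beta}.
\]
Together with Corollary~\ref{conv}, this proves \eqref{decay} and the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGIM}
E. Bahuaud, C. Guenther, J. Isenberg and R. Mazzeo, Wellposedness of nonlinear flows on manifolds of bounded geometry, arXiv:2210.15886.

\bibitem{Ca1}
E. Calabi, Extremal K\"ahler metrics, in {\it Seminar on Differential Geometry}, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 259--290.

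\bibitem{Ca2}
E. Calabi, Extremal K\"ahler metrics. II, in {\it Differential geometry and complex analysis}, Springer, 1985, 95--114.

\bibitem{CC}
E. Calabi and X. X. Chen, The space of K\"ahler metrics. II, J. Differential Geom. {\bf 61} (2002), 173--193.

\bibitem{Chen}
X. X. Chen, The space of K\"ahler metrics, J. Differential Geom. {\bf 56} (2000), 189--234.

\bibitem{CH}
X. X. Chen and W. Y. He, On the Calabi flow, Amer. J. Math. {\bf 130} (2008), 539--570.

\bibitem{Chr}
P. T. Chru\'sciel, Semi-global existence and convergence of solutions of the Robinson--Trautman (2-dimensional Calabi) equation, Comm. Math. Phys. {\bf 137} (1991), 289--313.

\bibitem{DG}
G. Da Prato and P. Grisvard, \'Equations d'\'evolution abstraites non lin\'eaires de type parabolique, Ann. Mat. Pura Appl. (4) {\bf 120} (1979), 329--396.

\bibitem{He}
W. Y. He, Local solution and extension to the Calabi flow, J. Geom. Anal. {\bf 23} (2013), 270--282; arXiv:0904.0978.

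\bibitem{HZ}
H. Huang and K. Zheng, Stability of the Calabi flow near an extremal metric, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 11} (2012), 167--175; arXiv:1007.4571.

\bibitem{LS}
J. LeCrone and G. Simonett, On quasilinear parabolic equations and continuous maximal regularity, arXiv:1808.01032.

\bibitem{LWZ}
H. Li, B. Wang and K. Zheng, Regularity scales and convergence of the Calabi flow, J. Geom. Anal. {\bf 28} (2018); arXiv:1501.01851.

\bibitem{LZZ}
H. Li, L. Zhang and K. Zheng, Calabi flow with bounded $L^p$ scalar curvature, arXiv:2312.05816.

\bibitem{Lu}
A. Lunardi, {\it Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.

\bibitem{OAI}
OpenAI, A finite-time singularity of Calabi flow on projective space, preprint, September 2026, github.com/openai/math.

\bibitem{PSW}
J. Pr\"uss, G. Simonett and M. Wilke, Invariant foliations near normally hyperbolic equilibria for quasilinear parabolic problems, Adv. Nonlinear Stud. {\bf 13} (2013); arXiv:1206.1162.

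\bibitem{PSZ}
J. Pr\"uss, G. Simonett and R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, J. Differential Equations {\bf 246} (2009), 3902--3931.

\bibitem{SS}
Y. Shao and G. Simonett, Continuous maximal regularity on uniformly regular Riemannian manifolds, J. Evol. Equ. {\bf 14} (2014), 211--248.

\bibitem{So}
V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, Proc. Steklov Inst. Math. {\bf 83} (1965).

\bibitem{Sz}
G. Sz\'ekelyhidi, {\it An introduction to extremal K\"ahler metrics}, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.

\end{thebibliography}
\end{document}
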